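\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\begin{document}

\title{Syzygies of tangential varieties of Segre--Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the $p$-th syzygies of the tangential variety of any Segre--Veronese variety are generated in degree at most $p+\sqrt{4p+5}$. The case $p=1$ is the degree four bound of Oeding and Raicu. Our precise bound is optimal for a set of $p$ of density one half, and is within one of the optimum for every $p$.
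\end{abstract}

\maketitle

\section{Introduction}

The \emph{tangential variety} $\tau(X)$ of a smooth projective variety $X$ is swept out by its embedded tangent spaces. When $X$ is a Segre--Veronese variety, Oeding and Raicu \cite{OR} proved that the ideal of $\tau(X)$ is generated in degree at most $4$, whatever the number, dimensions and degrees of the factors. We extend this uniform bound to the entire minimal free resolution.

Fix positive integers $d_1,\dots,d_n$ and vector spaces $V_1,\dots,V_n$ of dimension at least two over a field $\K$ of characteristic zero. Put $W=\Sym^{d_1}V_1\oo\cdots\oo\Sym^{d_n}V_n$. The \emph{Segre--Veronese variety} is
\[X=\PP V_1^*\times\cdots\times\PP V_n^*\subset\PP W^*,\]
embedded by $L=\cO(d_1,\dots,d_n)$. Let $S=\Sym W$ and $R=\K[\tau(X)]$. For a graded $S$-module $N$, write $K_{p,q}(N)=\Tor_p^S(N,\K)_{p+q}$. These groups form the Betti table of $N$, with $q$ indexing the rows.

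\begin{main}\label{thm:A}
For $l\geq1$ set
\[P(2l)=l^2,\qquad P(2l+1)=l^2+l-1.\]
For every Segre--Veronese variety and every $q\geq2$ we have $K_{p,q}(R)=0$ when $p<P(q)$. If $q$ is even or $q=3$, then $K_{P(q),q}(R)\neq0$ for some $X$.
\end{main}

In particular, $K_{p,q}(R)\ne0$ implies $q^2\leq 4p+5$. In terms of degrees, the result reads as follows.

\begin{main}\label{thm:B}
Let $D(p)$ be the supremum, over all Segre--Veronese varieties, of the degrees of the minimal $p$-th syzygies of $R$. Let $l=\lfloor\sqrt p\rfloor$.
\begin{enumerate}
\item If $1\le p\leq3$, then $D(p)=p+3$.
\item If $l^2\leq p\leq l^2+l-2$, then $D(p)=p+2l$.
\item For all other $p\ge1$ we have $p+2l\leq D(p)\leq p+2l+1$.
\end{enumerate}
\end{main}

We do not know which value occurs in (3), nor exactly where the odd rows $q\geq5$ can begin. With only one factor the bound improves.

\begin{corollary*}
If $X$ is a Veronese variety and $q\geq5$, then $K_{p,q}(R)=0$ for $p<\binom q2$.
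\end{corollary*}

The equality $D(1)=4$ is part of \cite[Theorem~B]{OR}, which settled a conjecture of Landsberg and Weyman \cite{LW}. Higher syzygies have been studied in special cases. For two factors of degree one, $\tau(X)$ consists of the matrices of rank at most two, whose resolution is due to Lascoux (see \cite[\S6.1]{Wey}). For rational normal curves, the vanishing of syzygies was determined in \cite{AFPRW}. Choe \cite{Choe} constructs linear syzygies of tangential varieties, and finds the linear strand for Segre varieties with four factors. For Segre varieties themselves, vanishing theorems for $K_{p,q}$ are proved in \cite{ORS}.

Our starting point is the Kempf--Weyman geometric technique, which Landsberg and Weyman \cite{LW} applied to tangential varieties. It leads to the cohomology of exterior powers of the conormal bundle. We estimate this cohomology by removing one factor of $X$ at a time. The same idea is used in \cite{ORS} for the kernel bundle of a Segre embedding. Here two bundles have to be followed together, and a concave function controls the recursion. This gives the bound $q\le 2\sqrt p+O(1)$. To go further, we show that the partitions labelling a class near this bound are almost rectangular. We then rule them out on a Grassmannian of $2$-planes, following the use of subspace varieties in \cite{LW2}.

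Section~\ref{sec:ring} compares $R$ with the ring $\tR$ produced by the geometric technique. Section~\ref{sec:conormal} bounds the syzygies of $\tR$ and of $\tR/R$, and proves the Corollary. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:high}.

\subsection*{Notation}
We may assume that $\K$ is algebraically closed. We write $S_\nu$ for the Schur functor of a partition $\nu$, and $\nu'$ for the conjugate partition. A $k\times c$ rectangle has $k$ rows and $c$ columns. For $\lambda=(\lambda^1,\dots,\lambda^n)$ with $\lambda^i\vdash rd_i$, put $S_\lambda V=\bigotimes_iS_{\lambda^i}V_i$. If every $\lambda^i$ has at most two parts, the \emph{type} of $\lambda$ is $\alpha=(\lambda^1_2,\dots,\lambda^n_2)$, and $|\alpha|=\sum_i\alpha_i$. The standard basis vectors of $\mathbb Z^n$ are $e_i$. When one factor of $X$ is singled out, $X'$ is the product of the others, and $W',L',\dots$ are the corresponding objects. On $\PP V^*$ we let $\cR=\ker(V\oo\cO\to\cO(1))=\Omega(1)$. For Bott's theorem see \cite[\S4.1]{Wey}.

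\section{The coordinate ring of the tangential variety}\label{sec:ring}

We use two published results.

\begin{theorem}[{\cite[Theorems~A and~5.6]{OR}}]\label{thm:OR}
\leavevmode
\begin{enumerate}
\item $R_r$ is the multiplicity free sum of the representations whose type $\alpha$ satisfies $2\lceil\alpha_i/d_i\rceil\leq|\alpha|\leq r$ for all $i$.
\item $K_{1,3}(R)=\bigoplus_J\Delta_J$, where $J\subset\{1,\dots,n\}$ runs over the subsets with $\sum_{i\in J}d_i=3$. Here $\Delta_J=S_\lambda V$, with $\lambda^i=(2d_i,2d_i)$ for $i\in J$ and $\lambda^i=(4d_i)$ for $i\notin J$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.1]{Rai}}]\label{thm:secant}
The ideal of the secant variety $\sigma_2(X)$ is generated by cubics. Only partitions with at most two parts occur in $\K[\sigma_2(X)]$. Let $f=\max_i\lceil\alpha_i/d_i\rceil$. If $|\alpha|\geq\max(r-1,2f)$, and if $r$ is odd or $|\alpha|$ is even, then the type $\alpha$ has multiplicity $\lfloor r/2\rfloor-f+1$ in $\K[\sigma_2(X)]_r$.
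\end{theorem}

\subsection{The geometric technique}
We need the following form of \cite[Theorem~5.1.2]{Wey}.

\begin{lemma}\label{lem:geom}
Let $0\to\mathcal Z\to W\oo\cO_Y\to\mathcal W\to0$ be an exact sequence of vector bundles on a projective variety $Y$. Let $\mathcal N$ be a graded $\Sym\mathcal W$-module whose graded pieces are vector bundles without higher cohomology. There is a spectral sequence in which the terms contributing to $K_{p,q}(H^0(\mathcal N))$ are
\[H^h\bigl(Y,\bw^m\mathcal Z\oo K_{p',q'}(\mathcal N)\bigr),\qquad p=p'+m-h,\quad q=q'+h.\]
Here the sheaves $K_{p',q'}(\mathcal N)$ are computed over $\Sym\mathcal W$.
\end{lemma}

\begin{proof}
The hypercohomology of the Koszul complex $\bw^\bullet W\oo\mathcal N$ computes $\Tor^S(H^0(\mathcal N),\K)$. Since $\mathcal Z$ acts as zero, this complex has a filtration whose quotients are the complexes $\bw^m\mathcal Z\oo\bw^{\bullet-m}\mathcal W\oo\mathcal N$.
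\end{proof}

\subsection{The ring $\tR$}
Let $\eta$ be the bundle of first jets of $L$, so that $0\to\Omega_X\oo L\to\eta\to L\to0$ is exact. Set
\[M=\ker(W\oo\cO_X\to L),\qquad \xi=\ker(W\oo\cO_X\to\eta),\qquad \tR=H^0(X,\Sym\eta).\]
Thus $\xi$ is the conormal bundle twisted by $L$. The ring $\tR$ is a domain, and $R$ is its subalgebra generated by $W$. Put $C=\tR/R$. Let $\eta_i$ and $C^{(i)}$ denote the same objects for the single factor $\PP V_i^*$ with $\cO(d_i)$. For Segre and for Veronese varieties, $\tR$ is studied in \cite{LW}. The module $C$ of a rational normal curve appears in \cite{AFPRW}.

\begin{proposition}\label{prop:tilde}
We have $K_{p,q}(\tR)=H^q(X,\bw^{p+q}\xi)$. The space $\tR_r$ is the multiplicity free sum of the types with $|\alpha|\leq r$ and $2\alpha_i\leq d_i|\alpha|$ for all $i$. The module $C$ is generated in degree $1$, and
\begin{equation}\label{eq:C}
C\cong\bigoplus_{i:\,d_i\geq2}\ \bigoplus_{r}C^{(i)}_r\oo H^0(X',L'^{\,r}),
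\end{equation}
where in the $i$-th summand $X'$ omits the $i$-th factor. If $d_i=2$, then $C^{(i)}$ splits off from the ring $\tR$ of that factor. If $d_i\geq3$, then $C^{(i)}\cong\bigoplus_{r\geq1}H^0(\PP V_i^*,\Omega(rd_i))$.
\end{proposition}

\begin{proof}
The bundle $\Sym^r\eta$ is filtered by the bundles $\boxtimes_i\Sym^{\beta_i}\cR\,(rd_i-\beta_i)$ with $|\beta|\leq r$. By Bott's theorem, the $i$-th factor contributes either $H^0$ with $\alpha_i=\beta_i$, or $H^1$ with $\alpha_i=rd_i+1-\beta_i$, or nothing. The second case requires $2\beta_i>rd_i$. It can therefore occur for only one $i$, and then $d_i=1$ and $2\alpha_i>|\alpha|$. Hence a type with $2\alpha_i\le d_i|\alpha|$ for all $i$ occurs only in $H^0$. It occurs once if $|\alpha|\le r$, and not at all otherwise.

Suppose instead that $2\alpha_i>d_i|\alpha|$ for some $i$. Then $d_i=1$ and $\eta_i=V_i\oo\cO$. The surjection $\eta\to\eta_i\boxtimes L'$ gives another filtration of $\Sym^r\eta$. In it the $i$-th factor is replaced by $\Sym^{r-c}V_i\oo\cO(c)$, where $c=\sum_{j\neq i}\beta_j$. By Pieri's rule, the type $\alpha$ can occur only if $\alpha_i\leq\min(c,r-c)$. If $\beta_j=\alpha_j$ for all $j\ne i$, then $c<\alpha_i$. Otherwise $\beta_j=r+1-\alpha_j$ for some $j\ne i$, and $r-c<\alpha_j<\alpha_i$. So this type occurs in no cohomology group. This describes $\tR$ and shows that $\Sym\eta$ has no higher cohomology. Lemma~\ref{lem:geom} now gives the formula for $K_{p,q}(\tR)$.

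By Theorem~\ref{thm:OR}(1), the types in $C_r$ are $e_i$ with $d_i\geq3$, and $ke_i$ with $d_i=2$ and $k\le r$ odd. The highest weight vector of each is the product of the one of type $e_i$ in $\tR_1$ with one in $R_{r-1}$. Thus $C$ is generated in degree $1$.

The maps $\eta\to\eta_i\boxtimes L'$ induce a homomorphism from $C$ to the right side of \eqref{eq:C}. Both sides contain the same types, each once in a given degree. None of these types occurs in $H^1$ of a piece of the first filtration. So the homomorphism is onto, hence bijective.

Finally, let $X$ have one factor, of degree $d$. If $d=2$, then $\eta\cong V\oo\cO(1)$ and $\tR_r=\Sym^rV\oo\Sym^rV$. Here $R$ is the symmetric part and $C$ is the skew part. If $d\geq3$, let $\mathcal J\subset\Sym\eta$ be the ideal generated by $\Omega\oo L$. Comparing types gives $\tR=R+H^0(\mathcal J)$ and $R\cap H^0(\mathcal J)=H^0(\mathcal J^2)$. As $H^1(\mathcal J^2)=0$, we get $C\cong H^0(\mathcal J/\mathcal J^2)$.
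\end{proof}

\section{Cohomology of the conormal bundle}\label{sec:conormal}

Let $\varphi:[0,\infty)\to[0,\infty)$ be the piecewise linear function with corners $\varphi(j(j+1))=j$, for $j=0,1,2,\dots$. It is increasing and concave, and $\varphi(j^2)=j-\frac12$ for $j\geq1$. For $a\geq b\geq0$ put
\[B_X(a,b)=\bw^b\xi\oo M^{\oo(a-b)}.\]
The main estimate of this section is the following.

\begin{theorem}\label{thm:potential}
If $H^j(X,B_X(a,b))\neq0$, then $j\leq\varphi(a)+\varphi(b)$.
\end{theorem}

\subsection{One factor}
Let $M_1$ and $\xi_1$ be the bundles $M$ and $\xi$ of $\PP V^*$ with $\cO(d)$. Then $M_1/\xi_1=\cR(d-1)$, and $\xi_1=0$ when $d=1$.

\begin{lemma}\label{lem:one}
Let $k\geq1$ and $c\geq-1$. If
\[H^k\bigl(\PP V^*,\cR^{\oo y}\oo\xi_1^{\oo z}\oo M_1^{\oo u}\oo\cO(c)\bigr)\neq0,\]
then $y+2z+u\geq k(k+1+c)$. If $c\geq0$, every partition occurring in this group contains a $(k+1)\times(k+c)$ rectangle.
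\end{lemma}

\begin{proof}
The bundles $M_1$ and $\xi_1$ are the degree $d$ parts of the ideal $(\cR)\subset\Sym V\oo\cO$ and of its square. They have finite left resolutions with $i$-th terms $\bw^{i+1}\cR\oo\Sym^{d-1-i}V$ and $S_{(2,1^i)}\cR\oo\Sym^{d-2-i}V$. So each constituent of our group occurs in the tensor product of a polynomial representation with some $H^{k+i}(S_\gamma\cR(c))$, where $i\ge0$ and $|\gamma|=y+2z+u+i$. Bott's theorem gives $\gamma_{k+i}\geq k+i+1+c$, whence $|\gamma|\geq k(k+1+c)+i$. It also shows that the highest weight of $H^{k+i}(S_\gamma\cR(c))$ has $k+i+c$ as its entry in position $k+i+1$.
\end{proof}

\subsection{Removing a factor}\label{subsec:remove}
Write $X=\PP V^*\times X'$, with first factor of degree $d$. The bundle $M$ is filtered by $M_1\oo W'$ and $\cO(d)\boxtimes M'$. The bundle $\xi$ is filtered by $\xi_1\oo W'$, $\cR(d-1)\boxtimes M'$ and $\cO(d)\boxtimes\xi'$. Therefore $B_X(a,b)$ is filtered by direct summands of bundles
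\[\bigl(E\boxtimes B_{X'}(a',b')\bigr)\oo W'^{\oo(z+u)},\qquad E=\cR^{\oo y}\oo\xi_1^{\oo z}\oo M_1^{\oo u}\oo\cO(dv+(d-1)y),\]
where
\[a=v+y+z+u,\qquad b=b'+y+z,\qquad a'=v+y,\qquad b'\leq v.\]
Here $v$ counts the tensor factors in which $\cO(d)$ is chosen. We always have $a'\leq a$ and $b'\leq b$.

\begin{lemma}\label{lem:step}
Suppose that $H^k(E)\neq0$ with $k\geq1$.
\begin{enumerate}
\item If $d=1$, then $a\geq(k+1)(k+v)$, $a'+b'=b+v$, and $\varphi(a')+\varphi(b')\leq\varphi(b)+\varphi(v)$.
\item If $d\geq2$, then $a+b\geq(k+1)(k+a'+b')$.
\item In both cases, $k+\varphi(a')+\varphi(b')\leq\varphi(a)+\varphi(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:phi}
k+\varphi(v)\leq\varphi\bigl((k+1)(k+v)\bigr)\qquad(v\geq0).
\end{equation}
The right side is concave in $v$, so it suffices to check this at the corners $v=i(i+1)$. There we have $(k+1)(k+v)-(k+i)(k+i+1)=ki(i-1)\geq0$.

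If $d=1$, then $z=0$, and Lemma~\ref{lem:one} gives $a-v\geq k(k+1+v)$. The last inequality in (1) follows from concavity, because $b'\leq\min(b,v)$. Combining (1) with \eqref{eq:phi} gives (3).

If $d\geq2$, then Lemma~\ref{lem:one} gives
\[a+b-a'-b'=y+2z+u\geq k(k+1+2v+y).\]
This implies (2), since $2v+y\geq a'+b'$. For (3), suppose first that $z\leq ka'$. Then $a-v=y+z+u\geq k(k+1+v)$ and $a'+b'\leq b+v$, so the argument for $d=1$ applies. Now suppose that $z>ka'$. Then $a=(k+1)a'+x_1$ and $b=(k+1)b'+x_2$ with $x_1,x_2\geq0$, and $x_1+x_2\geq k(k+1)$ by (2). The function $\varphi(a)+\varphi(b)$ is increasing and concave in $(x_1,x_2)$. Its minimum on this region is therefore attained at $(k(k+1),0)$ or at $(0,k(k+1))$. At both points, (3) follows from \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
The statement is clear when $X$ is a point. In general, the K\"unneth formula gives a piece with $H^k(E)\neq0$ and $H^{j-k}(B_{X'}(a',b'))\neq0$. We conclude by induction on $n$, using Lemma~\ref{lem:step}(3) if $k\ge1$ and the monotonicity of $\varphi$ if $k=0$.
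\end{proof}

\subsection{Syzygies of $\tR/R$}

\begin{proposition}\label{prop:C}
If $S_\lambda V$ occurs in $K_{r-j,j}(C)$, then $r\geq\binom{j+1}2$. If moreover $j=3$ and $r\leq7$, then for some $i$ with $d_i=2$ the partition $\lambda^i$ contains a $4\times3$ rectangle.
\end{proposition}

\begin{proof}
We begin with one factor. Suppose that $K_{c-k,k}(C^{(i)})\neq0$, so that $k\geq1$. We claim that $c\geq\binom{k+1}2$.

If $d_i=2$, this group is a summand of $H^k(\bw^c\xi_1)$. Lemma~\ref{lem:one} proves the claim, and shows that its partitions contain a $(k+1)\times k$ rectangle.

Let $d_i\geq3$. For $k\leq2$ the claim holds because $C^{(i)}$ is generated in degree $1$. For $k\geq3$, consider the right resolution of $\bw^cM_1\oo\Omega$ with terms $\bw^{c-s}(\Sym^{d_i}V_i)\oo\Omega(sd_i)$, $0\leq s\leq c$. The only higher cohomology of these terms is $H^1$ for $s=0$. Hence $K_{c-k,k}(C^{(i)})=H^k(\bw^cM_1\oo\cR(-1))$, and Lemma~\ref{lem:one} gives
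\begin{equation}\label{eq:big}
c\geq k^2-1\qquad(d_i\geq3,\ k\geq3).
\end{equation}
This proves the claim.

Next, on any Segre--Veronese variety and for $c\geq0$,
\begin{equation}\label{eq:twist}
H^h(M^{\oo m}\oo L^c)\neq0\quad\Longrightarrow\quad m\geq h(h+1+c).
\end{equation}
Indeed, removing a factor gives $h=h_1+h_2$ and an integer $v$ with $m-v\geq h_1(h_1+1+v+c)$. By induction $v\geq h_2(h_2+1+c)\geq2h_2$, and \eqref{eq:twist} follows.

Now apply Lemma~\ref{lem:geom} to the $i$-th summand of \eqref{eq:C}, with $Y=X'$ and $\mathcal Z=\Sym^{d_i}V_i\oo M'$. The terms are
\[K_{c-k,k}(C^{(i)})\oo H^h(X',\bw^m\mathcal Z\oo L'^{\,c}),\qquad j=k+h,\quad r=c+m.\]
A nonzero term has $r\geq c+h(h+1+c)$ and $c\geq\binom{k+1}2\geq k$. Thus $r\geq\binom{j+1}2$. For $j=3$ we get $r\geq9$ if $k=1$, and $r\geq8$ if $k=2$. If $k=3$ and $d_i\geq3$, then $r\geq8$ by \eqref{eq:big}. So $r\leq7$ forces $k=3$ and $d_i=2$.
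\end{proof}

These estimates apply to $R$ through the exact sequence
\begin{equation}\label{eq:les}
K_{p+1,q-1}(C)\longrightarrow K_{p,q}(R)\longrightarrow H^q(X,\bw^{p+q}\xi)\longrightarrow K_{p,q}(C).
\end{equation}
They already show that $K_{p,q}(R)=0$ for $p<\lfloor(q-1)^2/4\rfloor$, and in particular that the ideal of $\tau(X)$ is generated in degree at most $4$.

\begin{proof}[Proof of the Corollary]
By Lemma~\ref{lem:one}, the third term of \eqref{eq:les} vanishes for $p+q<\binom{q+1}2$. If $d_1\leq2$, then $R$ is a summand of $\tR$ and we are done. If $d_1\geq3$, the first term vanishes for $p+q<q(q-2)$ by \eqref{eq:big}. Finally, $q(q-2)\geq\binom{q+1}2$ for $q\geq5$.
\end{proof}

\section{Syzygies of high degree}\label{sec:high}

We prove the vanishing in Theorem~\ref{thm:A} by induction on $\dim X$. For $q\leq3$ it only says that $R$ is a cyclic module. Throughout \S\S\ref{subsec:rect}--\ref{subsec:cancel} we assume the vanishing in smaller dimension, and we fix $p<P(q)$ with
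\[q=2l+\eps,\qquad l\geq2,\qquad\eps\in\{0,1\}.\]
The degree $r=p+q$ then satisfies
\begin{equation}\label{eq:range}
r\leq l^2+(2+\eps)l-1\leq q^2/4+q-1.
\end{equation}

\subsection{Almost rectangular partitions}\label{subsec:rect}

\begin{proposition}\label{prop:rect}
If $S_\lambda V$ occurs in $H^q(X,\bw^r\xi)$, then there is an $i$ with $d_i=1$ such that $\nu=\lambda^i$ has at least three parts and consists of one of the following:
\begin{enumerate}
\item[(a)] an $(l+1)\times(l+\eps)$ rectangle and at most $l-1-\eps$ further boxes;
\item[(b)] an $l\times(l+1+\eps)$ rectangle and at most $l-1$ further boxes;
\item[(c)] an $(l-1)\times(l+3)$ rectangle and at most $2$ further boxes, where $\eps=0$ and $l\geq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Order the factors so that those for which $\lambda^i$ has at least three parts come first. Starting from $B_X(r,r)$, remove them in turn as in \S\ref{subsec:remove}, each time choosing a piece that contributes $S_\lambda V$. This produces cohomological degrees $k_1+\cdots+k_n=q$. Let $i$ be the first index with $k=k_i>0$. We use the notation of Lemma~\ref{lem:step} for this step. We have $a,b\leq r$, and Theorem~\ref{thm:potential} gives $j:=q-k\leq\varphi(a')+\varphi(b')$.

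Suppose that $d_i\geq2$. Concavity gives $\varphi((a'+b')/2)\geq j/2$, so $a'+b'\geq j(j+2)/2$. By Lemma~\ref{lem:step}(2),
\[2r\geq(k+1)\Bigl(k+\frac{j(j+2)}2\Bigr)=\frac{q^2}2+2q+\frac{(k-1)^2+kj^2-2j-1}2\geq\frac{q^2}2+2q-1.\]
This contradicts \eqref{eq:range}. Hence $d_i=1$, the partition $\nu$ contains a $(k+1)\times(k+v)$ rectangle, and
\begin{equation}\label{eq:first}
(k+1)(k+v)\leq r,\qquad q\leq k+\varphi(v)+\varphi(r).
\end{equation}

The first inequality gives $g:=l-k\geq0$. Since $\varphi(r)<l+(1+\eps)/2$, the second gives $\varphi(v)>g+(\eps-1)/2$. So $v\geq g(g+\eps)+1$, unless $g=\eps=0$. For $g\ge1$, substituting this in the first inequality yields
\[k\bigl(g(g-2)+\eps(g-1)\bigr)\leq2(g-1).\]
Therefore $g\leq2-\eps$, unless $(q,k)$ is $(7,1)$, $(8,1)$ or $(9,2)$. These three cases, and also $(5,1)$, contradict \eqref{eq:first}:
\[
\begin{array}{c|cccc}
(q,k)&(5,1)&(7,1)&(8,1)&(9,2)\\ \hline
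\text{largest }(r,v)&(9,3)&(17,7)&(23,10)&(27,7)\\
k+\varphi(v)+\varphi(r)&5-\frac14&7-\frac5{24}&8-\frac1{30}&9-\frac2{15}
\end{array}
\]
The values $g=0,1,2$ give (a), (b), (c) respectively. The number of further boxes is bounded by \eqref{eq:range}.

It remains to exclude that $\nu$ has only two parts. In that case $k=1$, so $q=2l$ with $l\in\{2,3\}$. By our ordering and Lemma~\ref{lem:one}, all later cohomological degrees are at most $1$. Put $w=l(l-1)$. Then $b'\leq v\leq\lfloor r/2\rfloor-1\leq w$. By Lemma~\ref{lem:step}(1) or (2), the next step of positive degree produces a pair with $a''+b''\leq2w$. This pair satisfies $H^{2l-2}(B_{X''}(a'',b''))\neq0$ on a smaller product $X''$. Thus $\varphi(a'')+\varphi(b'')\geq2l-2=2\varphi(w)$. As $w$ is a corner of $\varphi$, this forces $a''=b''=w$.

So on $X''$ one of $K_{0,2}(\tR)$ and $K_{2,4}(\tR)$ is nonzero. But the corresponding groups vanish for $R$ by induction, and for $C$ by Proposition~\ref{prop:C}. This is a contradiction.
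\end{proof}

\subsection{Replacing a factor by a line}\label{subsec:line}
Write $X=\PP V^*\times X'$, where the first factor has degree $d$ and $\dim V\geq3$. Let $\GG$ be the Grassmannian of rank two quotients of $V$. From now on, $0\to\cR\to V\oo\cO\to\cQ\to0$ denotes its tautological sequence.

Bott's theorem reads as follows. For partitions $\mu,\gamma,\nu$, we have $H^h(\GG,S_\mu\cQ\oo S_\gamma\cR)=S_\nu V$ exactly when, for some $s<t$,
\begin{equation}\label{eq:bott}
\begin{gathered}
h=s+t-3,\qquad\mu=(\nu_s-s+1,\ \nu_t-t+2),\\
\gamma=(\nu_1+2,\dots,\nu_{s-1}+2,\ \nu_{s+1}+1,\dots,\nu_{t-1}+1,\ \nu_{t+1},\dots).
\end{gathered}
\end{equation}
In particular $\nu_t\geq t-2$, and $|\gamma|-h=\sum_{j\neq s,t}\nu_j$.

For a two-dimensional space $Q$, let $R(Q)=\K[\tau(\PP Q^*\times X')]$. The varieties $\tau(\PP Q^*\times X')$ with $Q\in\GG$ cover $\tau(X)$, so $R\to H^0(\GG,R(\cQ))$ is injective. By Theorem~\ref{thm:OR}(1) and Bott's theorem it is bijective, and $R(\cQ)$ has no higher cohomology. By Lemma~\ref{lem:geom}, the terms contributing to $K_{p,q}(R)$ are
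\begin{equation}\label{eq:terms}
H^h\bigl(\GG,\bw^m(\zeta\oo W')\oo K_{p',q'}(R(\cQ))\bigr),\qquad p=p'+m-h,\quad q=q'+h,
\end{equation}
where $\zeta=\ker(\Sym^dV\oo\cO\to\Sym^d\cQ)$. The induction hypothesis applies to $R(Q)$.

\begin{lemma}\label{lem:conic}
Every $S_\lambda V$ occurring in $K_{p,q}(R)$ also occurs in $H^q(X,\bw^r\xi)$.
\end{lemma}

\begin{proof}
If not, it occurs in $K_{p+1,q-1}(C)$ by \eqref{eq:les}, and $r\geq\binom q2$ by Proposition~\ref{prop:C}. By \eqref{eq:range} this forces $q=4$ and $r\leq7$. Hence some factor has $d=2$ and a partition $\nu$ containing a $4\times3$ rectangle. Since $|\nu|\leq14$, we have $\nu_1\leq5$.

Apply \eqref{eq:terms} to this factor, and resolve $\zeta$ by $0\to\bw^2\cR\to\cR\oo V\to\zeta\to0$. We find that $\nu$ contains a partition $\bar\nu$ with $S_{\bar\nu}V=H^{h+e}(S_\mu\cQ\oo S_\gamma\cR)$. Here $e\geq0$, $|\gamma|=m+e$, and $S_\mu Q$ occurs in $K_{p',q'}(R(Q))$, so that $|\mu|=2(p'+q')$. With $s<t$ attached to $\bar\nu$ by \eqref{eq:bott},
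\[h\leq s+t-3,\qquad p'+\sum_{j\neq s,t}\bar\nu_j=p\leq3.\]
By induction $q'\neq4$, so $h\geq1$.

If $p'=0$, then $\mu=0$ and $h=4$. This gives $t=s+1$, $s\geq3$ and $p\geq(s-1)^2\geq4$, which is false. So $p',q'\geq1$ and $\mu_1\geq2$. If $s\geq2$, then $\bar\nu_1\geq\bar\nu_s\geq3$, and again $p\geq4$. Thus $s=1$, $t\geq3$ and $(t-2)\bar\nu_t\leq2$. It follows that $t=3$, $h=1$, $q'=3$ and $\mu_2\leq1$. Then $\nu_1\geq\mu_1\geq7$, a contradiction.
\end{proof}

Suppose now that $K_{p,q}(R)\neq0$. By Lemma~\ref{lem:conic}, we may single out a factor of degree one and a partition $\nu$ as in Proposition~\ref{prop:rect}, such that $S_\nu V$ occurs in $K_{p,q}(R)$. For this factor $\zeta=\cR$.

\begin{lemma}\label{lem:unique}
The representation $S_\nu V$ can occur in \eqref{eq:terms} only in case \textup{(a)} with $\eps=1$. It then comes from the $S_{(2,2)}Q$-isotypic part of $K_{1,3}(R(Q))$, and $(s,t)=(l,l+1)$.
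\end{lemma}

\begin{proof}
Let it come from $S_\mu Q\subset K_{p',q'}(R(Q))$. Since $|\mu|=p'+q'$, formula \eqref{eq:bott} gives
\[q'=q+3-s-t,\qquad p'=\nu_s+\nu_t-q.\]
By induction $p'\geq P(q')$ when $q'\geq2$. Note that $P(q')\geq q'$ for $q'\geq4$. In cases (a) and (b), let $\beta_j$ be the number of boxes to the right of the rectangle in row $j$. From $j\beta_j\leq l-1$ we get $\beta_j\leq l-j$ for $j\leq l$, and $\beta_{l+1}=0$ in case (a).

\emph{Case (a).} The inequality $\nu_t\geq t-2$ gives $t\leq l+1$, so $q'\geq2$. We have $p'=\eps+\beta_s+\beta_t\leq q'-2$, with equality only if $t=l+1$. This forces $(p',q')=(1,3)$ and $t=l+1$, and then $\mu_2=1+\eps$. By Theorem~\ref{thm:OR}(2), $\mu\neq(3,1)$. So $\eps=1$, $\mu=(2,2)$ and $s=l$.

\emph{Case (b).} If $t>l$, then $t=l+1$, $\nu_t=l-1$ and $\beta_s=0$. Thus $p'=0$ and $q'\geq2$, which is impossible. If $t\leq l$, then $q'\geq4$ and $p'=2+\eps+\beta_s+\beta_t\leq q'-1$, which is also impossible.

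\emph{Case (c).} If $t<l$, then $q'\geq6$ and $p'\leq8$. Otherwise $t=l$, so $q'\geq4$ and $p'\leq5-l\leq2$. Both contradict $p'\geq P(q')$.
\end{proof}

\subsection{Linear relations on the quartics}\label{subsec:cancel}
It remains to cancel the term left by Lemma~\ref{lem:unique}. Let $\mathbb F_\bullet$ be the equivariant minimal free resolution of $R(Q)$ over $A=\Sym(Q\oo W')$, and write
\[\mathbb F_{p'}=\bigoplus_\mu A\oo S_\mu Q\oo T_{p'}^\mu.\]
Put $T=T_1^{(2,2)}$. The linear part of the differential determines a map $\partial:T_2^{(3,2)}\to W'\oo T$.

\begin{lemma}\label{lem:five}
The map $\bw^4W'\oo T_2^{(3,2)}\to\bw^5W'\oo T$ induced by $\partial$ is surjective.
\end{lemma}

\begin{proof}
Let $I\subset A$ be the ideal of $R(Q)$, and give $\PP Q^*$ the index $1$. Theorem~\ref{thm:OR}(2) gives $T=\bigoplus_{J\ni1}T_J$, where $\Delta_J=S_{(2,2)}Q\oo T_J$. Let $Z_J\subset W'\oo T_J$ be the complement of the Cartan product. We first show that $Z_J\subset\operatorname{im}\partial$. The space $S_{(3,2)}Q\oo\operatorname{coker}\partial$ embeds in $(A/(I_{\leq3}))_5$. So it suffices to show that no constituent of $S_{(3,2)}Q\oo Z_J$ occurs there.

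By Theorem~\ref{thm:secant}, $A/(I_{\leq3})$ is a quotient of the domain $\Sigma=\K[\sigma_2(\PP Q^*\times X')]$. We may therefore restrict to constituents whose partitions have at most two parts. By Pieri's rule, such a constituent has $\alpha_i=2d_i$ for $i\in J$ and $\alpha_i\leq d_i$ for $i\notin J$, with $\alpha_j>0$ for some $j\notin J$. Put $\delta=e_j+\sum_{i\in J}d_ie_i$. By Theorem~\ref{thm:secant}, the types $\delta$, $\alpha-\delta$ and $\alpha$ have multiplicity one in $\Sigma_2$, $\Sigma_3$ and $\Sigma_5$ respectively. So the highest weight vector of type $\alpha$ is the product of the other two. Since $|\delta|=4>2$, the quadric of type $\delta$ lies in $I$ by Theorem~\ref{thm:OR}(1). This proves that $Z_J\subset\operatorname{im}\partial$.

We finish with a Casimir argument, as in Kostant's proof that highest weight orbits are cut out by quadrics. Let $\Theta=\sum_x x\oo x^*$, where $x$ and $x^*$ run over dual bases of $\bigoplus_{i>1}\mathfrak{gl}(V_i)$ for the trace form. On a tensor product of irreducibles with highest weights $\rho$ and $\theta$, the largest eigenvalue of $\Theta$ is $(\rho,\theta)$, and it is attained on the Cartan product.

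Let $\omega$ and $\theta$ be the highest weights of $W'$ and $T_J$. Then $\Theta-(\omega,\theta)$ maps $W'\oo T_J$ into $Z_J$. Hence $\Theta-5(\omega,\theta)$ maps $\bw^5W'\oo T_J$ into the image of $\bw^4W'\oo Z_J$. The weights $\chi$ of $W'$ satisfy $(\chi,\theta)\leq(\omega,\theta)$, with equality on a subspace of dimension $\prod_{i\in J\setminus\{1\}}(d_i+1)\leq4$. So every weight $\rho$ of $\bw^5W'$ has $(\rho,\theta)<5(\omega,\theta)$. Thus $\Theta-5(\omega,\theta)$ is invertible on $\bw^5W'\oo T_J$, and the lemma follows.
\end{proof}

Set $F_\mu=H^0(\GG,\Sym(\cQ\oo W')\oo S_\mu\cQ)$, with $S_\mu\cQ$ placed in degree $|\mu|$. Substituting $\cQ$ for $Q$ in $\mathbb F_\bullet$ and taking sections resolves $R$ by the modules $\bigoplus_\mu F_\mu\oo T_{p'}^\mu$, because there is no higher cohomology. We obtain a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{p',j}=\bigoplus_\mu\Tor_j^S(F_\mu,\K)\oo T^\mu_{p'}\ \Longrightarrow\ \Tor_{p'+j}^S(R,\K).
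\end{equation}
By Lemma~\ref{lem:geom} and Cauchy's formula,
\[\Tor^S_{m-h}(F_\mu,\K)_{m+|\mu|}=\bigoplus_{|\gamma|=m}H^h(S_\mu\cQ\oo S_\gamma\cR)\oo S_{\gamma'}W'.\]
So \eqref{eq:ss} has the same terms as \eqref{eq:terms}. We pass to the multiplicity spaces of $S_\nu V$.

In case (a) with $\eps=1$ there are at most $l-2$ boxes outside the square. Hence $\nu_{l-1}=\nu_l=\nu_{l+1}=l+1$ and $\nu_{l+2}\leq l-2$. By Lemma~\ref{lem:unique}, the only term with $p'+j=p$ is $S_{\gamma'}W'\oo T$, where
\[\gamma=(\nu_1+2,\dots,\nu_{l-1}+2,\nu_{l+2},\dots),\qquad\gamma_{l-1}-\gamma_l\geq5.\]
Let $\kappa$ and $\iota$ be the partitions obtained by removing one box and five boxes, respectively, from row $l-1$ of $\gamma$. Taking $(s,t)=(l-1,l+1)$ in \eqref{eq:bott} gives the term $S_{\kappa'}W'\oo T_2^{(3,2)}$ of $E^1_{2,p-1}$. On this term, the differential $d^1$ is the composition
\begin{equation}\label{eq:d1}
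S_{\kappa'}W'\oo T_2^{(3,2)}\xrightarrow{\,1\oo\partial\,}S_{\kappa'}W'\oo W'\oo T\xrightarrow{\,\pi\oo1\,}S_{\gamma'}W'\oo T.
\end{equation}
Here $\pi$ is the $GL(W')$-equivariant map induced by the natural map $F_{(3,2)}\oo W'\to F_{(2,2)}$.

The map $\pi$ is surjective. To see this, form the same spectral sequence for the $A$-module $S_{(2,2)}Q$ on which $Q\oo W'$ acts as zero, using its Koszul resolution. It converges to $\Tor^S(S_{(2,2)}V,\K)$, which lies in row $4$. A term of cohomological degree $h$ contributes to row $4+h$. So the term $S_{\gamma'}W'$, which has $p'=0$ and $h=2l-2>0$, must be killed by terms with $h=2l-3$. Such a term has $s+t=2l$ and $s<t\leq l+1$, hence $(s,t)=(l-1,l+1)$. It is therefore $S_{\kappa'}W'\oo W'$, and its differential is $\pi$.

Composing $\pi$ with the Pieri projection $S_{\iota'}W'\oo\bw^4W'\to S_{\kappa'}W'$ gives a surjection
\[S_{\iota'}W'\oo\bw^4W'\oo W'\longrightarrow S_{\gamma'}W'.\]
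The skew shape $\gamma'/\iota'$ is a single column, so this surjection factors through $S_{\iota'}W'\oo\bw^5W'$. By Lemma~\ref{lem:five}, the map \eqref{eq:d1} is then surjective. Hence $S_\nu V$ does not occur in $K_{p,q}(R)$, contrary to the choice of $\nu$. This completes the induction.

\subsection{Sharpness}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The vanishing in Theorem~\ref{thm:A} has just been proved. It gives all the upper bounds in Theorem~\ref{thm:B}.

For the lower bounds, take $n=2$ and $d_1=d_2=1$, with $V=V_1$ and $W'=V_2$ of large dimension. Then $R=F_{(0,0)}$, and the formula for $\Tor^S(F_\mu,\K)$ above is Lascoux's resolution. For $p\geq l^2$, let $\gamma$ be the $l\times(l+2)$ rectangle with $p-l^2$ boxes added to its first row. Then $|\gamma|=p+2l$, and $H^{2l}(\GG,S_\gamma\cR)\neq0$ by \eqref{eq:bott}. So $K_{p,2l}(R)\neq0$.

Finally, by \cite[Corollary in \S1]{OR}, the tangential surfaces of the rational normal curves of degrees $3$, $4$ and $5$ are complete intersections of types $(4)$, $(2,3)$ and $(2,2,2)$. They have $K_{p,3}(R)\neq0$ for $p=1,2,3$ respectively.
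\end{proof}

\begin{thebibliography}{AFPRW}

\bibitem[AFPRW]{AFPRW} M.~Aprodu, G.~Farkas, \c S.~Papadima, C.~Raicu and J.~Weyman, \emph{Koszul modules and Green's conjecture}, Invent. Math. \textbf{218} (2019), 657--720.

\bibitem[Ch]{Choe} J.~Choe, \emph{Quadratic equations of tangent varieties via four-way tensors of linear forms}, arXiv:2510.01908.

\bibitem[LW1]{LW} J.~M.~Landsberg and J.~Weyman, \emph{On tangential varieties of rational homogeneous varieties}, J. Lond. Math. Soc. (2) \textbf{76} (2007), 513--530.

\bibitem[LW2]{LW2} J.~M.~Landsberg and J.~Weyman, \emph{On the ideals and singularities of secant varieties of Segre varieties}, Bull. Lond. Math. Soc. \textbf{39} (2007), 685--697.

\bibitem[OR]{OR} L.~Oeding and C.~Raicu, \emph{Tangential varieties of Segre--Veronese varieties}, Collect. Math. \textbf{65} (2014), 303--330; arXiv:1111.6202.

\bibitem[ORS]{ORS} L.~Oeding, C.~Raicu and S.~V~Sam, \emph{On the (non-)vanishing of syzygies of Segre embeddings}, Algebr. Geom. \textbf{6} (2019), 571--591; arXiv:1708.03803.

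\bibitem[Ra]{Rai} C.~Raicu, \emph{Secant varieties of Segre--Veronese varieties}, Algebra Number Theory \textbf{6} (2012), 1817--1868.

\bibitem[We]{Wey} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
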